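\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\baselineskip 16pt

\title[The density of complete numbers]{On the density of complete numbers of self-similar spectral pairs}
\author{Claude}
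\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number $t$ is complete for a spectral pair $(\mu,\La)$ if $t\La$ is again a spectrum of $\mu$. We prove that, for the canonical spectral pair of every Hadamard triple on $\R$ with fewer digits than its base, the complete integers have a positive natural density. We give an asymptotic formula for their counting function and show that only $O(x^\ep)$ primes up to $x$ are incomplete. The main step is an elementary proof that a proper closed $\times b$-invariant subset of the circle contains $O(x^{1+\ep})$ rationals with denominator at most $x$. We also show that every singular spectral $N$-Bernoulli convolution has a spectrum whose only complete numbers are $\pm1$. Thus the conjecture that singular spectral pairs have infinitely many complete numbers holds for all these canonical pairs, but is false in general.
\end{abstract}

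\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a compactly supported Borel probability measure on $\R$. A countable set $\La\subset\R$ is a {\it spectrum} of $\mu$, and $(\mu,\La)$ is a {\it spectral pair}, when
\[E_\La=\left\{e^{-2\pi i\la x}:\la\in\La\right\}\]
is an orthonormal basis of $L^2(\mu)$. The first singular continuous example, the middle-fourth Cantor measure, is due to Jorgensen and Pedersen \cite{JP}.

Strichartz \cite{Str00} and {\L}aba and Wang \cite{LW} noticed that a spectrum of a singular measure can remain a spectrum after being stretched. The two bases may behave very differently. For the standard spectrum $\La$ of the middle-fourth Cantor measure, the Fourier series of every continuous function converges uniformly \cite{Str06}, while this fails for the spectrum $17\La$ \cite{DHS14}. We use the terminology of \cite{DH,CHW}.

\begin{defi}
Given a spectral pair $(\mu,\La)$, a real number $t$ is complete if $t\La$ is a spectrum of $\mu$, and incomplete otherwise.
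\end{defi}

The following two problems are recorded by Chi, He and Wu \cite{CHW}; see also \cite{Wang,HWY}.

\begin{conj}\label{conj}
Every singular spectral pair in $\R$ has infinitely many complete numbers.
\end{conj}

\begin{ques}\label{ques}
Given a singular spectral pair and a prime $p$, are all powers of $p$ complete?
\end{ques}

They have been studied mostly for the following pairs. Let $b\ge2$ be an integer, and let $\D,\CC\subset\Z$ be sets of $N$ elements, both containing $0$. One calls $(b,\D,\CC)$ a {\it Hadamard triple} if the matrix $N^{-1/2}[e^{-2\pi i ac/b}]_{a\in\D,c\in\CC}$ is unitary. We always assume that
\[2\le N<b.\]
Then the self-similar measure
\[\mu_{b,\D}=\delta_{b^{-1}\D}\ast\delta_{b^{-2}\D}\ast\cdots,\qquad\text{where }\delta_A=\frac1{\#A}\sum_{a\in A}\delta_a,\]
is singular. Write $g=\gcd\D$ and $T(b,\CC)=\{\sum_{k\ge1}b^{-k}c_k:c_k\in\CC\}$, and put
\begin{equation}\label{eqcan}
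\begin{gathered}
\La_0=-\big(T(b,\CC)\cap g^{-1}\Z\big),\qquad \La_{k+1}=b\La_k+\CC,\\
\La(b,\D,\CC)=\bigcup_{k\ge0}\La_k.
\end{gathered}
\end{equation}
The last set is a spectrum of $\mu_{b,\D}$ (Theorem \ref{theoDJ}), and $(\mu_{b,\D},\La(b,\D,\CC))$ is the {\it canonical spectral pair} of the triple. We denote by $\Gamma$ the set of its complete numbers in $\N^\ast=\{1,2,\ldots\}$. An incomplete $t\in\N^*$ with $\gcd(t,b)=1$ is {\it primitive} if all its proper divisors are complete.

The basic example is the {\it $N$-Bernoulli convolution}, given by
\begin{equation}\label{eqBer}
b=qN,\qquad \D=q\{0,1,\ldots,N-1\},\qquad \CC=\left(-\tfrac N2,\tfrac N2\right]\cap\Z,
\end{equation}
with integers $q,N\ge2$. Here $g=q$ and $T(b,\CC)\subset(-1/q,1/q)$, so $\La_0=\{0\}$ and $\La_k=\CC+b\CC+\cdots+b^{k-1}\CC$. All complete numbers of this pair are integers coprime to $N$ \cite{CHW}. The main theorem of Chi, He and Wu \cite[Theorem 1.4]{CHW} states that the upper density of $\Gamma$ is less than $\varphi(N)/N$, and that
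\begin{equation}\label{eqCHW}
\#(\Gamma\cap[0,x])\ge(1+o(1))\frac{x}{\log x}\qquad\text{if } q>N.
\end{equation}

Wang \cite{Wang} treated all canonical pairs. He proved that almost all primes are complete if $N<b^{1/2}$, and that a positive proportion of them are complete if $N<b^{0.677}$. For the full range $N<b$ he obtained infinitely many complete primes under Artin's conjecture or the Elliott--Halberstam conjecture. He, Wu and Yin \cite[Conjecture 1.7]{HWY} conjectured that there are infinitely many complete numbers coprime to $b$ when $g=1$ and $\CC\subset\{0,\ldots,b-2\}$, and proved this under additional hypotheses. Special families are studied in \cite{DH,DK,CLW}. The general lower bounds in these works come from primes, and so do not go beyond the order $x/\log x$.

Our first result gives the true order of growth, with an asymptotic formula, in the whole range $N<b$. Let
\[\HH=\{t\in\N^*:(b,\D,t\CC)\text{ is a Hadamard triple}\},\qquad \rho=\frac{\#(\HH\cap[1,b])}{b}.\]
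The set $\HH$ is periodic modulo $b$ and $\rho\ge\varphi(b)/b$ (Lemma \ref{lemH}). For large $x$ we write
\[L(x)=\exp\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).\]

\begin{theo}\label{theomain}
Let $(b,\D,\CC)$ be a Hadamard triple with $2\le N<b$. There is a constant $\delta$ with $0<\delta<1$ such that, for every $\ep>0$,
\begin{equation}\label{eqmain}
\#(\Gamma\cap[0,x])=\delta\rho\,x+O\left(\frac{x}{L(x)^{1/2-\ep}}\right).
\end{equation}
The same formula, with $\varphi(b)/b$ in place of $\rho$, counts the elements of $\Gamma$ that are coprime to $b$. Moreover, the set $\mathcal P$ of primitive incomplete numbers satisfies
\[\#(\mathcal P\cap[0,x])=O\left(\frac{x}{L(x)^{1/2-\ep}}\right)\quad\text{and}\quad \delta\ge\prod_{d\in\mathcal P}\left(1-\frac1d\right)>0.\]
\end{theo}

In the case \eqref{eqBer} we have $\HH=\{t:\gcd(t,N)=1\}$. So \eqref{eqCHW} is replaced by
\[\#(\Gamma\cap[0,x])\sim\delta\,\frac{\varphi(N)}N\,x\qquad\text{for all } q,N\ge2.\]
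Theorem \ref{theomain} also proves the conjecture of He, Wu and Yin, and Conjecture \ref{conj} for all canonical pairs. For other spectra the situation is different.

\begin{theo}\label{theocounter}
Let $q,N\ge2$, and let $b,\D$ be as in \eqref{eqBer}. Then $\mu_{b,\D}$ has a spectrum $\La\subset\Z$ such that the only complete numbers of $(\mu_{b,\D},\La)$ are $1$ and $-1$. In particular, Conjecture \ref{conj} is false.
\end{theo}

For primes we remove the restrictions and the unproved hypotheses in \cite{Wang}, and obtain a much smaller exceptional set.

\begin{theo}\label{theoprime}
Let $(b,\D,\CC)$ be a Hadamard triple with $2\le N<b$. For every $\ep>0$, its canonical pair has $O(x^\ep)$ incomplete primes $p\le x$. If $p$ is a sufficiently large complete prime and $p^2\nmid b^{p-1}-1$, then all powers of $p$ are complete.
\end{theo}

Kong, Li and Wang \cite{KLW} and Wang \cite{Wang} related complete numbers to rational points in Cantor sets. We deduce Theorem \ref{theomain} from a bound for such points. Let $\T=\R/\Z$. For $E\subset\T$ put
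\[\B(E)=\{d\ge2:\gcd(d,b)=1,\text{ and } a/d\in E\text{ for some $a$ coprime to $d$}\}.\]
Let $\M(E)\supset\B(E)$ be the set of least common multiples of finite subsets of $\B(E)$, where $\lcm\emptyset=1$.

\begin{theo}\label{theorat}
Let $b\ge2$ be an integer, and let $E\ne\T$ be a closed subset of $\T$ with $bE\subset E$. Then the following statements hold for every $\ep>0$:
\begin{enumerate}
\item[(i)] $E$ contains $O(x^{1+\ep})$ rationals with denominator at most $x$.
\item[(ii)] $\#(\M(E)\cap[0,x])=O\big(xL(x)^{-1/2+\ep}\big)$.
\end{enumerate}
\end{theo}

For a missing-digit set of dimension $s$, the number of rationals in (i) lies between constant multiples of $x^s$ and $x^{2s}$. It is conjectured to be $O(x^{s+\ep})$; see \cite{BFR,CVY}. Chow, Varj\'u and Yu \cite{CVY} and Chow and Yu \cite{CY} lowered the exponent $2s$ under conditions on the base and the digits. Statement (i) lowers it to $1+\ep$ whenever $1/2<s<1$, for instance for the middle-third Cantor set. No exponent below $1$ is valid for all $b$ and $E$.

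Two points are left open. We do not obtain an error term $O(x^{1-c})$, $c>0$, in \eqref{eqmain}; our method gives no information on moduli for which $b$ has very small order. Also, Theorem \ref{theoprime} does not answer Question \ref{ques} for primes with $p^2\mid b^{p-1}-1$.

The paper is arranged in five further sections. Section \ref{secpre} reduces completeness to a divisibility condition. Section \ref{secrat} contains the proof of Theorem \ref{theorat}, and Section \ref{secden} that of Theorem \ref{theomain}. The counterexample to Conjecture \ref{conj} is built in Section \ref{secconj}, and primes are treated in Section \ref{secprime}.

\section{Preliminaries and a criterion}\label{secpre}

We write $e(\theta)=e^{2\pi i\theta}$. For $\gcd(n,b)=1$, the multiplicative order of $b$ modulo $n$ is denoted by $O_b(n)$, with $O_b(1)=1$. Note that
\begin{equation}\label{eqlcm}
O_b(\lcm(m,n))=\lcm(O_b(m),O_b(n)).
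\end{equation}
Constants in $O(\cdot)$ and $\ll$ may depend on the triple (or on $b$ and $E$) and on fixed parameters such as $\ep$, but never on $x$. The divisor function $\tau$ satisfies
\begin{equation}\label{eqtau}
\max_{n\le x}\tau(n)\le\exp\big(O(\log x/\log\log x)\big);
\end{equation}
see \cite[Theorem 317]{HW}.

Let $\wh\mu(\xi)=\int e(-\xi x)\,d\mu(x)$ and $M_\D(\xi)=N^{-1}\sum_{a\in\D}e(-a\xi)$. Then $M_\D$ has period $1/g$, and
\begin{equation}\label{eqFT}
\wh\mu_{b,\D}(\xi)=\prod_{k\ge1}M_\D(b^{-k}\xi)=M_\D(\xi/b)\,\wh\mu_{b,\D}(\xi/b).
\end{equation}
We need two known results. The first is the criterion of Jorgensen and Pedersen \cite{JP}.

\begin{theo}\label{theoJP}
Let $\mu$ be a compactly supported Borel probability measure on $\R$, let $\La\subset\R$ be countable, and put $Q_\La(\xi)=\sum_{\la\in\La}|\wh\mu(\xi+\la)|^2$. The family $E_\La$ is orthogonal in $L^2(\mu)$ if and only if $Q_\La\le1$ on $\R$, and in that case $Q_\La$ is real analytic. The set $\La$ is a spectrum of $\mu$ if and only if $Q_\La\equiv1$.
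\end{theo}

The second is due to Dutkay and Jorgensen \cite{DJ}. The explicit form \eqref{eqcan} is \cite[Proposition 3.6]{KLW}; see also \cite[Proposition 2.3]{Wang}.

\begin{theo}\label{theoDJ}
For every Hadamard triple $(b,\D,\CC)$, the set $\La(b,\D,\CC)$ is a spectrum of $\mu_{b,\D}$.
\end{theo}

\begin{lem}\label{lemH}
The set $\HH$ is periodic modulo $b$ and contains every $t\in\N^*$ coprime to $b$.
\end{lem}

\begin{proof}
We have $t\in\HH$ if and only if $M_\D(t(c-c')/b)=0$ for all distinct $c,c'\in\CC$. This depends only on $t$ modulo $b$. For $\gcd(t,b)=1$ it follows from the case $t=1$ by applying the automorphism $e(1/b)\mapsto e(t/b)$ of the $b$-th cyclotomic field.
\end{proof}

To the triple we attach the set
\begin{equation}\label{eqE}
E=g\,T(b,\CC)\bmod 1\subset\T.
\end{equation}
It is closed and satisfies $bE\subset E$. For each $k$ it is covered by $N^k$ arcs of length $O(b^{-k})$, so $E\ne\T$. The next proposition is a form of Wang's criterion \cite[Proposition 3.1]{Wang}. We adapt his argument so as to include integers that are not coprime to $b$; a special case of this extension appears in \cite{AJL}.

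\begin{prop}\label{propcrit}
Let $E$ be given by \eqref{eqE}. A number $t\in\N^*$ belongs to $\Gamma$ if and only if $t\in\HH$ and no element of $\B(E)$ divides $t$.
\end{prop}

\begin{proof}
Write $\La=\La(b,\D,\CC)$, and note that $\La\subset g^{-1}\Z$. For $t\in\HH$ consider the finite set $X_t=T(b,\CC)\cap(tg)^{-1}\Z$. The integers $tgc$, $c\in\CC$, are distinct modulo $b$, since otherwise the matrix of $(b,\D,t\CC)$ would have two equal columns.

For $y\in X_t$ choose $c(y)\in\CC$ with $by-c(y)\in T(b,\CC)$. Then $y\mapsto by-c(y)$ maps $X_t$ into itself. If $by-c(y)=by'-c(y')$, then $tg(c(y)-c(y'))\in b\Z$, so $c(y)=c(y')$ and $y=y'$. Thus the map is a permutation of $X_t$. This has two consequences.

First, each $y\in X_t$ satisfies $(b^n-1)y\in\Z$ for some $n\ge1$. So the denominator of $gy$ is a divisor of $t$ that is coprime to $b$. It follows that, for $t\in\HH$,
\begin{equation}\label{eqX}
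X_t=X_1\iff\text{no element of $\B(E)$ divides $t$.}
\end{equation}
Second, surjectivity for $t=1$ gives $\La_0\subset b\La_0+\CC$. Hence $\La=b\La+\CC$. The sets $b\La+c$ are disjoint, because the $gc$ are distinct modulo $b$.

Suppose that $t\in\Gamma$. By Theorem \ref{theoJP} and \eqref{eqFT},
\[1=Q_{t\La}(\xi)=\sum_{c\in\CC}\Big|M_\D\Big(\frac{\xi+tc}b\Big)\Big|^2Q_{t\La}\Big(\frac{\xi+tc}b\Big)=\sum_{c\in\CC}\Big|M_\D\Big(\frac{\xi+tc}b\Big)\Big|^2.\]
Taking $\xi=-tc'$ with $c'\in\CC$, we obtain $t\in\HH$.

Now let $t\in\HH$. By Theorem \ref{theoDJ}, $\La'=\La(b,\D,t\CC)$ is a spectrum. The sets $\La'$ and $t\La$ are generated by the same recursion $A\mapsto bA+t\CC$, starting from $-tX_t$ and from $-tX_1$ respectively. Thus $t\La\subset\La'$, and $t$ is complete exactly when $t\La=\La'$. This equality holds if $X_t=X_1$. Conversely, it implies $X_t\subset-\La\subset g^{-1}\Z$, that is, $X_t=X_1$. The assertion follows from \eqref{eqX}.
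\end{proof}

Together with Lemma \ref{lemH}, this gives

\begin{coro}\label{coroP}
The primitive incomplete numbers are the elements of $\B(E)$ that are minimal under divisibility.
\end{coro}

\section{Rational points in invariant sets}\label{secrat}

In this section $b\ge2$, and $E\ne\T$ is any nonempty closed subset of $\T$ with $bE\subset E$. We first show that every orbit in $E$ has a large exponential sum, and that few fractions have this property. We then deduce that $b$ has small order modulo most elements of $\M(E)$, and count the moduli of small order.

\begin{lem}\label{lemtest}
There exist $H\in\N^*$ and $0<\gamma\le1$ such that, for every $m\ge1$ and all $\theta_1,\ldots,\theta_m\in E$,
\[\max_{1\le h\le H}\Big|\frac1m\sum_{j=1}^m e(h\theta_j)\Big|\ge\gamma.\]
\end{lem}

\begin{proof}
Since $E$ misses an arc, some real continuous function of mean zero equals $2$ on $E$. A suitable Fej\'er mean of it is a real polynomial $\psi(\theta)=\sum_{0<|h|\le H}a_he(h\theta)$ with $\psi\ge1$ on $E$. Average $\psi$ over the $\theta_j$ and take $\gamma=1/\sum|a_h|$.
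\end{proof}

We fix such $H$ and $\gamma$, and put
\[\kappa=\frac{\gamma^2}2,\qquad P_m(\theta)=\frac1m\sum_{j=0}^{m-1}e(b^j\theta).\]
The following moment inequality for lacunary sums is classical (see \cite{Rud}). We include the usual proof.

\begin{lem}\label{lemmom}
For all $k,m\in\N^*$ we have $\int_0^1|P_m(\theta)|^{2k}d\theta\le(11k/m)^k$.
\end{lem}

\begin{proof}
Let $U(\theta)=\sum_{j<m}\cos(2\pi b^j\theta+\phi)$, where $\phi\in\R$. By convexity, $\exp(su)\le\cosh s+u\sinh s$ for $|u|\le1$ and $s\in\R$. A nonempty signed sum of distinct powers of $b$ is never zero, so every nonempty product of distinct terms of $U$ has integral zero. Therefore
\[\int_0^1\exp(sU)\le(\cosh s)^m\le\exp(ms^2/2).\]
Using $(sU)^{2k}\le(2k)!\cosh(sU)$ with $s^2=2k/m$, we get $\int_0^1U^{2k}\le(2ekm)^k$. This applies to the real and imaginary parts of $mP_m$. Since $(u^2+v^2)^k\le2^{k-1}(u^{2k}+v^{2k})$ and $4e<11$, the lemma follows.
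\end{proof}

We now average over denominators, using the fact that a nonzero integer of polynomial size has few divisors. This device is familiar from the study of orders and of random walks modulo most primes; see \cite{EM,BV}. What matters here is the choice of parameters: $k$ is a small multiple of $\log x$, while $m$ is a large one.

\begin{prop}\label{propmom}
Let $\ep>0$. For every $x\ge2$ there exist $k,m\in\N^*$ such that
\[\kappa^{-2k}\sum_{d\le x}\sum_{a=1}^d|P_m(a/d)|^{2k}\ll x^{1+\ep}.\]
\end{prop}

\begin{proof}
Fix $\beta>0$ with $\beta(1+2\log(1/\kappa))\le\ep$, and take
\[k=\lceil\beta\log x\rceil,\qquad m=k\,\lceil11\exp(1/\beta)\rceil.\]
Expand $|P_m(\theta)|^{2k}=\sum_{|z|\le kb^m}c_z\,e(z\theta)$. Then $c_z\ge0$ and $\sum c_z=1$. By Lemma \ref{lemmom}, $c_0\le\exp(-k/\beta)\le1/x$. Hence
\[\sum_{d\le x}\sum_{a=1}^d|P_m(a/d)|^{2k}=\sum_zc_z\sum_{\substack{d\le x\\ d\mid z}}d\le c_0x^2+x\max_{1\le z\le kb^m}\tau(z).\]
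We have $kb^m\le x^C$, with $C$ depending only on $b$ and $\beta$. So the right side is $O(x^{1+\beta})$ by \eqref{eqtau}. Finally, $\kappa^{-2k}\le\kappa^{-2}x^{2\beta\log(1/\kappa)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theorat}(i).}
Take $k,m$ from Proposition \ref{propmom}. At most $O(x^{1+\ep})$ pairs $(a,d)$ with $1\le a\le d\le x$ satisfy $|P_m(a/d)|\ge\kappa$. If $a/d\in E$, then all the points $b^ja/d$ lie in $E$. So Lemma \ref{lemtest} gives $|P_m(ha/d)|\ge\gamma\ge\kappa$ for some $1\le h\le H$. For each $h$, the map $a\mapsto ha$ modulo $d$ is at most $H$-to-one. Hence there are $O(H^2x^{1+\ep})$ pairs with $a/d\in E$.\qed

\medskip
For a rational $\theta$ with denominator coprime to $b$, let $\sigma(\theta)$ be the mean value of the periodic sequence $\{e(b^j\theta)\}_{j\ge0}$. Clearly $\sigma(b\theta)=\sigma(\theta)$. For $\gcd(f,b)=1$ put
\[R(f)=\#\{1\le a\le f:|\sigma(a/f)|\ge\kappa\}.\]

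\begin{coro}\label{coroR}
For every $\ep>0$,
\[\sum_{f\le x,\ \gcd(f,b)=1}R(f)\ll x^{1+\ep}.\]
\end{coro}

\begin{proof}
For any $m$, the number $\sigma(a/f)$ is the average of $P_m(b^ia/f)$ over $0\le i<O_b(f)$. Multiplication by $b$ permutes the residues modulo $f$, so by convexity
\[\kappa^{2k}R(f)\le\sum_{a=1}^f|\sigma(a/f)|^{2k}\le\sum_{a=1}^f|P_m(a/f)|^{2k}.\]
Now apply Proposition \ref{propmom}.
\end{proof}

To handle least common multiples, we need to know how much one factor of a denominator can contribute to the order. One step of van der Corput differencing gives a bound in terms of that factor alone.

\begin{lem}\label{lemdiff}
Let $d\in\B(E)$, and write $d=d_0f$ with $d_0,f\in\N^*$. Then
\[\frac{O_b(d)}{O_b(d_0)}\le\frac H\kappa R(f).\]
\end{lem}

\begin{proof}
Take $\theta=a/d\in E$ with $\gcd(a,d)=1$. Let $G$ be the subgroup of $(\Z/d\Z)^*$ generated by $b$, and let $G_0=\{u\in G:u\equiv1\pmod{d_0}\}$. Then $r:=\#G_0=O_b(d)/O_b(d_0)$. By Lemma \ref{lemtest} there is $1\le h\le H$ with $|\sigma(h\theta)|\ge\gamma$. Since
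\[\sigma(h\theta)=\frac1{\#G}\sum_{v\in G}\frac1r\sum_{u\in G_0}e(huv\theta),\]
the Cauchy--Schwarz inequality and the $G$-invariance of $\sigma$ give
\[2\kappa=\gamma^2\le\frac1{r^2}\sum_{u,u'\in G_0}\sigma\big(h(u-u')\theta\big)=\frac1r\sum_{u\in G_0}\sigma\big(h(u-1)\theta\big).\]
As $|\sigma|\le1$, at least $\kappa r$ elements $u\in G_0$ satisfy $|\sigma(h(u-1)\theta)|\ge\kappa$. The points $(u-1)\theta$, $u\in G_0$, are distinct elements of $f^{-1}\Z/\Z$, and multiplication by $h$ is at most $H$-to-one. Thus $R(f)\ge\kappa r/H$.
\end{proof}

\begin{prop}\label{proporder}
Let $0<\ep<1/2$. All but $O(x^{1-\ep^2/2})$ elements $n\le x$ of $\M(E)$ satisfy $O_b(n)\le x^{2\ep}$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of $f\ge2$, coprime to $b$, with $HR(f)/\kappa>f^\ep$. By Corollary \ref{coroR}, applied with $\ep/4$, it has $O(y^{1-3\ep/4})$ elements in $(y,2y]$. So $\sum_{f\in\mathcal F}f^{-1+\ep/2}$ converges. Let $\mathcal U$ be the set of finite products of elements of $\mathcal F$, allowing repetitions and the empty product. Then
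\[\sum_{u\in\mathcal U}u^{-1+\ep/2}\le\prod_{f\in\mathcal F}\big(1-f^{-1+\ep/2}\big)^{-1}<\infty.\]
Hence the number of $n\le x$ that have a divisor $u\in\mathcal U$ with $u>x^\ep$ is at most
\[x\sum_{u\in\mathcal U,\ u>x^\ep}\frac1u\ll x^{1-\ep^2/2}.\]

Let $n=\lcm(d_1,\ldots,d_s)\le x$, with all $d_j\in\B(E)$, have no such divisor. Put $n_0=1$, $n_j=\lcm(n_{j-1},d_j)$ and
\[f_j=\frac{n_j}{n_{j-1}}=\frac{d_j}{\gcd(d_j,n_{j-1})},\qquad r_j=\frac{O_b(n_j)}{O_b(n_{j-1})}.\]
The number $r_j$ counts the powers of $b$ modulo $n_j$ that are $1$ modulo $n_{j-1}$, so $r_j\le f_j$. Moreover, $O_b(d_j/f_j)$ divides both $O_b(d_j)$ and $O_b(n_{j-1})$. By \eqref{eqlcm} and Lemma \ref{lemdiff},
\[r_j=\frac{O_b(d_j)}{\gcd(O_b(d_j),O_b(n_{j-1}))}\le\frac{O_b(d_j)}{O_b(d_j/f_j)}\le\frac H\kappa R(f_j).\]
Thus $r_j\le f_j^\ep$ whenever $f_j\notin\mathcal F$. The product $u$ of the remaining $f_j$ lies in $\mathcal U$ and divides $n=f_1\cdots f_s$, so $u\le x^\ep$. We conclude that $O_b(n)=r_1\cdots r_s\le un^\ep\le x^{2\ep}$.
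\end{proof}

It remains to count the moduli of small order. We use Rankin's method in the manner of Pomerance \cite{Pom}. For $b=2$, bounds of this type have recently been given by Pollack \cite{Pol}. We prove the version that we need.

\begin{lem}\label{lemRankin}
Put $\eta=\frac{\log\log\log x}{2\log\log x}$, so that $x^{2\eta}=L(x)$. If $x$ is sufficiently large in terms of $b$, then for all $Y\ge1$,
\[\#\{n\le x:\gcd(n,b)=1,\ O_b(n)\le Y\}\le x^{1-\eta}\,Y^{3\eta}\exp\big(\sqrt{\log x}\big).\]
\end{lem}

\begin{proof}
We may assume that $0<\eta\le1/4$. The left side is at most $x^{1-\eta}Y^{3\eta}\Sigma$, where
\[\Sigma=\sum_{n\le x,\ \gcd(n,b)=1}n^{\eta-1}O_b(n)^{-3\eta}.\]
Let $\Sigma_k$ be the contribution of the $n$ with exactly $k$ distinct prime factors, and let
\[V=\max_{1\le r\le x}\ \sum_{p\nmid b}\sum_{i\ge1}p^{i(\eta-1)}\left(\frac{O_b(p^i)}{\gcd(O_b(p^i),r)}\right)^{-3\eta}.\]
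Each such $n$ has $k$ factorizations $n=n'p^i$ with $i\ge1$ and $p\nmid n'$. Applying \eqref{eqlcm} and taking $r=O_b(n')$, we find that $k\Sigma_k\le V\Sigma_{k-1}$. As $\Sigma_0=1$, this gives $\Sigma\le\exp(V)$. It therefore suffices to prove that $V\le(\log x)^{o(1)}$.

Fix $r\le x$. The terms with $i\ge2$ contribute $O(1)$. The primes with $O_b(p)=v$ are congruent to $1$ modulo $v$. There are at most $bv$ of them, since they divide $b^v-1$. Hence
\[\sum_{O_b(p)=v}p^{\eta-1}\le\sum_{j\le bv}(jv)^{\eta-1}\ll\eta^{-1}v^{2\eta-1}.\]
Writing $v=lu$ with $l=\gcd(v,r)$, we see that the terms with $i=1$ contribute
\begin{equation}\label{eqV}
\ll\eta^{-1}\sum_{l\mid r}l^{2\eta-1}\sum_{u\ge1}u^{-1-\eta}\ll\eta^{-2}\exp\Big(O\Big(\sum_{p\mid r}p^{2\eta-1}\Big)\Big).
\end{equation}

Put $y=\log x$, so that $y^{2\eta}=\log y$. At most $y/\log y$ primes $p>y$ divide $r$, and together they contribute at most $1$ to the last sum. For fixed $0<\alpha<1$, Mertens' theorem gives
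\[\sum_{p\le y}p^{2\eta-1}\le(\log y)^\alpha\sum_{p\le y^\alpha}\frac1p+\log y\sum_{y^\alpha<p\le y}\frac1p=\Big(\log\frac1\alpha+o(1)\Big)\log y.\]
Since $\alpha$ can be arbitrarily close to $1$, we have $\sum_{p\mid r}p^{2\eta-1}=o(\log y)$, uniformly in $r\le x$. By \eqref{eqV}, $V\le y^{o(1)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theorat}(ii).}
Let $0<\ep<1/2$. By Proposition \ref{proporder}, and Lemma \ref{lemRankin} with $Y=x^{2\ep}$,
\[\#(\M(E)\cap[0,x])\ll x^{1-\ep^2/2}+xL(x)^{-1/2+3\ep}\exp\big(\sqrt{\log x}\big)\ll xL(x)^{-1/2+4\ep}.\]
Since $\ep$ is arbitrary, this is the assertion.\qed

\section{The density of complete numbers}\label{secden}

In this section $E$ is the set \eqref{eqE}. Put $\chi(t)=1$ if no element of $\B(E)$ divides $t$, and $\chi(t)=0$ otherwise.

\begin{prop}\label{propsieve}
There is a constant $\delta$ with the following property. If $\mathcal A\subset\N^*$ is periodic modulo $b$ and has density $\rho_{\mathcal A}$, then for every $\ep>0$,
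\[\sum_{t\le x,\ t\in\mathcal A}\chi(t)=\delta\rho_{\mathcal A}\,x+O\big(xL(x)^{-1/2+\ep}\big).\]
\end{prop}

\begin{proof}
We may assume that $\ep<1/2$. By inclusion and exclusion,
\[\chi(t)=\sum_{n\mid t}\nu(n),\qquad\text{where}\quad\nu(n)=\sum_{S\subset\B(E),\ \lcm S=n}(-1)^{\#S}.\]
The function $\nu$ is supported on $\M(E)$. As $0\le\chi\le1$, M\"obius inversion gives $|\nu(n)|\le\tau(n)$. By \eqref{eqtau}, this is at most $L(x)^{o(1)}$ for $n\le x$. So Theorem \ref{theorat}(ii) yields
\begin{equation}\label{eqnu1}
\sum_{n\le x}|\nu(n)|\ll xL(x)^{-1/2+\ep/2}.
\end{equation}
For large $y$, the function $L(y)$ is increasing and $L(y)^{\ep/2}\ge(\log y)^2$. By partial summation,
\begin{equation}\label{eqnu2}
\sum_{n>x}\frac{|\nu(n)|}n\ll\int_x^\infty L(y)^{-1/2+\ep/2}\,\frac{dy}y\ll L(x)^{-1/2+\ep}.
\end{equation}
In particular, $\delta=\sum_{n\ge1}\nu(n)/n$ converges absolutely.

Every $n\in\M(E)$ is coprime to $b$, so it has $\rho_{\mathcal A}x/n+O(b)$ multiples in $\mathcal A\cap[1,x]$. Therefore
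\[\sum_{t\le x,\ t\in\mathcal A}\chi(t)=\rho_{\mathcal A}\,x\sum_{n\le x}\frac{\nu(n)}n+O\Big(\sum_{n\le x}|\nu(n)|\Big),\]
and the result follows from \eqref{eqnu1} and \eqref{eqnu2}.
\end{proof}

To see that $\delta>0$ we use the inequality of Heilbronn \cite{Hei} and Rohrbach \cite{Roh}.

\begin{theo}\label{theoHR}
Let $S\subset\N^*$ be finite. The integers divisible by no element of $S$ have density at least $\prod_{d\in S}(1-1/d)$.
\end{theo}

\noindent{\bf Proof of Theorem \ref{theomain}.}
By Proposition \ref{propcrit}, $\Gamma=\{t\in\HH:\chi(t)=1\}$. The two asymptotic formulas follow from Lemma \ref{lemH} and Proposition \ref{propsieve}, with $\mathcal A=\HH$ and with $\mathcal A=\{t:\gcd(t,b)=1\}$.

By Corollary \ref{coroP} we have $\mathcal P\subset\M(E)$, so the bound for $\#(\mathcal P\cap[0,x])$ follows from Theorem \ref{theorat}(ii). As in \eqref{eqnu2}, it implies that $\sum_{d\in\mathcal P}1/d<\infty$.

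Taking $\mathcal A=\N^*$ shows that $\delta$ is the density of $\{t:\chi(t)=1\}$. This is the set of integers divisible by no element of $\mathcal P$. By Theorem \ref{theoHR}, for every $y$,
\[\delta\ge\prod_{d\in\mathcal P,\ d\le y}\Big(1-\frac1d\Big)-\sum_{d\in\mathcal P,\ d>y}\frac1d.\]
Letting $y\to\infty$, we obtain $\delta\ge\prod_{d\in\mathcal P}(1-1/d)>0$.

Finally, take $c\in\CC\setminus\{0\}$. Then $c/(b^n-1)\in T(b,\CC)$ for all $n\ge1$, and $gc/(b^n-1)\notin\Z$ for large $n$. So $\B(E)$ contains some $d$, and $\delta\le1-1/d<1$.\qed

\section{A counterexample to Conjecture \ref{conj}}\label{secconj}

In this section $b,\D,\CC$ are as in \eqref{eqBer}, and $\mu=\mu_{b,\D}$. For each $t\ge2$ coprime to $N$ we construct a spectrum for which $t$ is incomplete. We then place all these spectra on different branches of a single one. The construction is guided by the tree description of spectra in \cite{DHS09,DHL}, but uses only Theorem \ref{theoJP}.

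Put
\[w(\xi)=\Big|\frac1N\sum_{a=0}^{N-1}e(a\xi/N)\Big|^2,\quad W_n(\xi)=\prod_{j=0}^{n-1}w(b^{-j}\xi),\quad F(\xi)=|\wh\mu(\xi)|^2.\]
The function $w$ has period $N$ and satisfies $0\le w\le1$. It equals $1$ exactly on $N\Z$, and vanishes exactly on $\Z\setminus N\Z$. Also,
\begin{equation}\label{eqw}
\sum_{c\bmod N}w(\xi+tc)=1\qquad\text{if }\gcd(t,N)=1.
\end{equation}
The function $W_n$ has period $b^n$. By \eqref{eqFT}, $W_n\to F$ locally uniformly and $F(\xi)=W_n(\xi)F(b^{-n}\xi)$. The zero set of $F$ is
\[\mathcal Z=\bigcup_{k\ge0}b^k(\Z\setminus N\Z).\]
If $\gcd(t,N)=1$, then $t\mathcal Z\subset\mathcal Z$, so multiplication by $t$ preserves orthogonality.

\begin{lem}\label{lemglue}
For $k\ge0$, let $S_k\subset\Z$, and let $z_k$ be integers with $z_{k+1}\equiv z_k\pmod{b^{k+1}}$. Put
\begin{equation}\label{eqglue}
S=\bigcup_{k\ge0}\bigcup_{c=1}^{N-1}\big(z_k+cb^k+b^{k+1}S_k\big).
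\end{equation}
Let $t\in\N^*$ be coprime to $N$, and write $\Pi_k(\xi)=\prod_{0\le j<k}w(b^{-j}(\xi+tz_j))$ for $0\le k\le\infty$. Then
\[Q_{tS}(\xi)=\sum_{k\ge0}\sum_{c=1}^{N-1}\pi_{k,c}(\xi)\,Q_{tS_k}\Big(\frac{\xi+tz_k+tcb^k}{b^{k+1}}\Big),\]
where $\pi_{k,c}(\xi)=\Pi_k(\xi)\,w(b^{-k}(\xi+tz_k)+tc)$. Moreover, $\sum_{k,c}\pi_{k,c}=1-\Pi_\infty$.
\end{lem}

\begin{proof}
An element $\la$ of the piece indexed by $(k,c)$ satisfies $\la\equiv z_j\pmod{b^{j+1}}$ for $j<k$, and $\la\equiv z_k+cb^k\pmod{b^{k+1}}$. So the pieces are disjoint, and $W_{k+1}(\xi+t\la)=\pi_{k,c}(\xi)$. This gives the formula for $Q_{tS}$. By \eqref{eqw}, $\sum_c\pi_{k,c}=\Pi_k-\Pi_{k+1}$, and the sum over $k$ telescopes.
\end{proof}

\begin{lem}\label{lemone}
Let $t\ge2$ be an integer coprime to $N$. Then $\mu$ has a spectrum $S\subset\Z$ such that $tS$ is not a spectrum.
\end{lem}

\begin{proof}
Case 1. $t$ has a prime factor $p\nmid b$. Choose integers $z_k,u_k$ with $pz_k=1+b^{k+1}u_k$. Then $p\nmid u_k$ and $z_{k+1}\equiv z_k\pmod{b^{k+1}}$. Define $S$ by \eqref{eqglue}, with every $S_k$ equal to the canonical spectrum. For fixed $\xi$ and all large $j$, the number
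\[\frac{\xi+z_j}{b^j}=\frac{bu_j}p+\frac{\xi+1/p}{b^j}\]
is at distance at least $1/(2p)$ from $\Z$. Hence $\prod_{j\ge0}w(b^{-j}(\xi+z_j))=0$. Lemma \ref{lemglue}, applied with the multiplier $1$, gives $Q_S\equiv1$. On the other hand, if $\la$ lies in the piece indexed by $(k,c)$, then
\[t\la-t/p\in b^k(tc+b\Z)\subset\mathcal Z.\]
So $Q_{tS}(-t/p)=0$, and $tS$ is not a spectrum.

Case 2. $t\mid b^r$ for some $r\ge1$. Put $v=b^r/t$, so that $F(tv)=0$. We claim that $F(v)>0$. Indeed, if $v=b^ku$ with $k\ge0$ and $u\in\Z$, then $tu=b^{r-k}$ and $k<r$. Hence $N\mid u$, and so $v\notin\mathcal Z$.

For $y\in\Z$ we have, locally uniformly in $\theta$,
\[F(\theta+b^my)=W_m(\theta)F(y+b^{-m}\theta)\longrightarrow F(\theta)F(y)\qquad(m\to\infty).\]
Let $\alpha=\frac12F(v)\min_{|\theta|\le1/2}F(\theta)>0$. For each $j\ge1$ we can then choose $m_j\in\N^*$ such that
\begin{equation}\label{eqmj}
F(\theta+b^{m_j}v)\ge\alpha\quad\text{and}\quad F(t\theta+b^{m_j}tv)\le3^{-j}\qquad\text{for }|\theta|\le\tfrac12.
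\end{equation}

Recall that $\La_n=\CC+b\CC+\cdots+b^{n-1}\CC$. Its elements $l$ are distinct modulo $b^n$ and satisfy $b^{-n}|l|\le N/(2(b-1))\le1/3$. By \eqref{eqw} and induction, $\sum_{l\in\La_n}W_n(\xi+ul)=1$ for $u\in\{1,t\}$.

Put $A_0=\{0\}$ and $n_0=0$. For $j\ge1$, choose $n_j>n_{j-1}$ such that $1+|\la|\le b^{n_j}/6$ for all $\la\in A_{j-1}$, and let
\[A_j=A_{j-1}\cup\Big(A_{j-1}+b^{n_{j-1}}\big(\La_{n_j-n_{j-1}}\setminus\{0\}\big)+b^{n_j+m_j}v\Big).\]
Modulo $b^{n_j}$, this set is $A_{j-1}+b^{n_{j-1}}\La_{n_j-n_{j-1}}$. We have $W_{n+n'}(\xi)=W_n(\xi)W_{n'}(b^{-n}\xi)$. So, by induction, $A_j$ consists of $N^{n_j}$ integers that are distinct modulo $b^{n_j}$, and
\begin{equation}\label{eqA}
\sum_{\la\in A_j}W_{n_j}(\xi+u\la)=1\qquad(\xi\in\R,\ u\in\{1,t\}).
\end{equation}
Let $S=\bigcup_jA_j$. Since $F\le W_{n_j}$, \eqref{eqA} gives $Q_S\le1$.

Let $|\xi|\le1$ and $j\ge1$. For each $\la\in A_j$ there is $\theta$ with $|\theta|\le1/2$ such that
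\begin{equation}\label{eqtheta}
\frac{\xi+\la}{b^{n_j}}=\begin{cases}\theta,&\text{if }\la\in A_{j-1};\\ \theta+b^{m_j}v,&\text{if }\la\in A_j\setminus A_{j-1}.\end{cases}
\end{equation}
By \eqref{eqmj}, it follows that $W_{n_j}(\xi+\la)\le\alpha^{-1}F(\xi+\la)$ for all $\la\in A_j$. As in Strichartz \cite{Str00}, dominated convergence now lets us pass to the limit in \eqref{eqA} with $u=1$. We get $Q_S=1$ on $[-1,1]$. By Theorem \ref{theoJP}, $Q_S\equiv1$ and $S$ is a spectrum.

Finally, \eqref{eqtheta} with $\xi=1$ and \eqref{eqmj} give $F(t+t\la)\le3^{-j}W_{n_j}(t+t\la)$ for $\la\in A_j\setminus A_{j-1}$. Since $F(t)=0$, \eqref{eqA} yields $Q_{tS}(t)\le\sum_{j\ge1}3^{-j}=1/2$. So $tS$ is not a spectrum.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theocounter}.}
List the integers $t\ge2$ coprime to $N$ as $t_1,t_2,\ldots$. For $k\ge1$, let $S_k$ be the spectrum given by Lemma \ref{lemone} for $t_k$, and let $S_0$ be the canonical spectrum. Define
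\[\La=\{0\}\cup\bigcup_{k\ge0}\bigcup_{c=1}^{N-1}\big(cb^k+b^{k+1}S_k\big).\]
We apply Lemma \ref{lemglue} with all $z_k=0$, so that $\Pi_\infty=F$. For every $t\in\N^*$ coprime to $N$ it gives
\begin{equation}\label{eqdefect}
1-Q_{t\La}(\xi)=\sum_{k\ge0}\sum_{c=1}^{N-1}\pi_{k,c}(\xi)\left(1-Q_{tS_k}\Big(\frac{\xi+tcb^k}{b^{k+1}}\Big)\right).
\end{equation}
For $t=1$ the right side vanishes. So $\La$ is a spectrum, and by complex conjugation so is $-\La$.

Let $t$ be a complete number of $(\mu,\La)$. Clearly $t\ne0$, and we may assume that $t>0$. Since $0,1\in\La$, orthogonality forces $t\in\mathcal Z\subset\Z$. If $\gcd(t,N)>1$, then $1+t\La\subset\Z\setminus N\Z$ and $Q_{t\La}(1)=0$, which is impossible.

Suppose that $t=t_k$ for some $k\ge1$. Every $E_{tS_j}$ is orthogonal, so all terms in \eqref{eqdefect} are nonnegative. The continuous function $Q_{tS_k}$ is less than $1$ on some interval, and the zeros of $\pi_{k,1}$ are isolated. So the term indexed by $(k,1)$ is positive for some $\xi$, a contradiction. Hence $t=1$.\qed

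\section{Primes and their powers}\label{secprime}

We return to an arbitrary canonical pair. Let $E$ be the set \eqref{eqE}, and let $H,\gamma$ be as in Lemma \ref{lemtest}. We use the following theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}, which is not needed elsewhere in the paper.

\begin{theo}\label{theoBGK}
For every $\ep>0$ there exist $C,\beta>0$ with the following property. If $p$ is a prime and $G$ is a subgroup of $(\Z/p\Z)^*$ with $\#G\ge p^\ep$, then
\[\Big|\sum_{u\in G}e(au/p)\Big|\le Cp^{-\beta}\,\#G\qquad\text{whenever }p\nmid a.\]
\end{theo}

\noindent{\bf Proof of Theorem \ref{theoprime}.}
Let $p>\max\{b,H\}$ be a prime. By Lemma \ref{lemH}, all its powers lie in $\HH$.

Suppose that $p$ is incomplete. By Proposition \ref{propcrit}, $a/p\in E$ for some $a$ with $p\nmid a$. Lemma \ref{lemtest} gives $|\sigma(ha/p)|\ge\gamma$ for some $1\le h\le H$, and $p\nmid ha$. By Theorem \ref{theoBGK}, $O_b(p)<p^\ep$ once $p$ is large in terms of $\ep$. At most $bv$ primes divide $b^v-1$. So the number of incomplete primes up to $x$ is at most
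\[O(1)+\sum_{v\le x^\ep}bv\ll x^{2\ep}.\]
Since $\ep$ is arbitrary, the first assertion follows.

Now suppose that $p$ is complete and $p^2\nmid b^{p-1}-1$. Then $O_b(p^n)=p^{n-1}O_b(p)$ for all $n\ge1$. If some power of $p$ were incomplete, Proposition \ref{propcrit} would give $a/p^n\in E$ with $p\nmid a$ and $n\ge2$. Since $O_b(p^n)=pO_b(p^{n-1})$, the powers of $b$ modulo $p^n$ include all the residues $1+jp^{n-1}$. So $E$ would contain the points $a/p^n+j/p$, $0\le j<p$. The sum of $e(h\theta)$ over these points vanishes for every $1\le h\le H$, which contradicts Lemma \ref{lemtest}.\qed

\end{document}
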